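\documentclass[11pt]{article}

\usepackage[margin=3.0cm]{geometry}
\usepackage{amssymb, amsfonts, amsmath, amsthm}
\usepackage{titlesec}
\usepackage{hyperref}

\numberwithin{equation}{section}
\titleformat*{\section}{\Large \scshape\center}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\thick}{\partial_{\mathrm{th}}}
\newcommand{\BDO}[1]{\operatorname{BDO}^{#1}_{\mathrm{aff}}}
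\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\epsilon}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{Limit operators and the Fredholm property on $L^p(\R^d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Combining the limit operator method with dyadic harmonic analysis, we characterize the Fredholm operators in the closed subalgebra of $\Lc(L^p(\R^d))$, $1<p<\infty$, generated by the Calder\'on--Zygmund operators with $T1=T^*1=0$. Limit operators are formed with translations and dilations. For $p\neq 2$, their invertibility on $L^p$ does not suffice: those that arise outside every Carleson family of cubes must also be invertible on $L^2$. The two conditions together are necessary and sufficient, and no uniform bound on the inverses has to be assumed. We apply this to singular integral operators whose coefficients jump along porous sets and to wavelet frame operators.
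\end{abstract}

\section{Introduction}

An operator on $\ell^p(\Z^d)$ is called band-dominated if it is a norm limit of matrices with finitely many non-zero diagonals. Its limit operators are obtained by moving the matrix to infinity along the diagonal. The central theorem about this class states that such an operator is Fredholm precisely if every limit operator is invertible, so that its essential spectrum is the union of the spectra of its limit operators. For a long time this was only known with the additional requirement that the inverses be uniformly bounded \cite{RRS}. Lindner and Seidel \cite{LS} removed that requirement, and \v{S}pakula and Willett \cite{SW} replaced $\Z^d$ by any discrete metric space of bounded geometry with property A.

The continuous case is harder, because compactness can then also be lost within a bounded region. Hagger and Seifert \cite{HS} treated subspaces of $L^p$, such as Bergman and Fock spaces, on which this does not happen. Fulsche and Hagger \cite{FH1} reached the whole of $L^2(G)$, for any locally compact abelian group $G$, by shifting operators in position and in frequency. They characterized compactness in this way, and later the Fredholm property \cite{FH2}. For $p \neq 2$, however, their results concern the modulation spaces $M^p(G)$, and the Lebesgue space $L^p(\R)$ is left out. This is not an accident of the proof. The compactness criterion of \cite{FH1} is false on $L^p(\R)$ for $p\neq2$, as we recall in Appendix \ref{app}.

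In this paper we develop a limit operator theory on $L^p(\R^d)$ itself, in which dilations take the place of frequency shifts. Let $\BDO{p}$ be the closure in $\Lc(L^p(\R^d))$ of the Calder\'on--Zygmund operators $T$ with $T1=T^*1=0$. This is the algebra of operators that are band-dominated in a wavelet basis. It contains the compact operators, the smooth Mikhlin multipliers, wavelet frame operators and the multiplications by many discontinuous functions. Let $\Dc$ be the set of dyadic cubes. For $Q=x_Q+\ell(Q)[0,1)^d$ put
\[\gamma_Q(x):=x_Q+\ell(Q)x,\qquad \alpha_Q(A)f:=\big(A(f\circ\gamma_Q^{-1})\big)\circ\gamma_Q.\]
For $A\in\BDO{p}$ and every $z$ in the Stone--\v{C}ech boundary $\partial\Dc$, that is, every free ultrafilter on $\Dc$, the strong limit $A_z:=\lim_{Q\to z}\alpha_Q(A)$ exists. These are our limit operators.

One might now expect the usual theorem, and for $p=2$ it follows from \cite{SW}. For $p\neq2$ it is false. Recall that $E\subseteq\Dc$ is a \emph{Carleson family} if there is a constant $\Lambda$ such that
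\begin{equation}\label{eq:carleson}
\sum_{Q\in E,\ Q\subseteq I}|Q|\leq\Lambda|I|\qquad\text{for all } I\in\Dc.
\end{equation}
We call $z\in\partial\Dc$ \emph{thick} if it contains no Carleson family, and write $\thick\Dc$ for the set of thick points. Although $A$ is only assumed to be bounded on $L^p$, it turns out that $A_z$ extends to a bounded operator on $L^2$ whenever $z$ is thick. We can now state the main results.

\begin{mainthm}\label{thm:A}
Let $1<p<\infty$ and $A\in\BDO{p}$. Then $A$ is Fredholm on $L^p(\R^d)$ if and only if $A_z$ is invertible on $L^p(\R^d)$ for every $z\in\partial\Dc$ and invertible on $L^2(\R^d)$ for every $z\in\thick\Dc$. Consequently,
\[\sigma_{\mathrm{ess}}(A;L^p)=\bigcup_{z\in\partial\Dc}\sigma(A_z;L^p)\ \cup\bigcup_{z\in\thick\Dc}\sigma(A_z;L^2).\]
\end{mainthm}

No closure is taken on the right-hand side. The second union cannot be omitted, and it matters \emph{where} a limit operator occurs.

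\begin{mainthm}\label{thm:B}
There are operators $A$ and $A'$, contained in every $\BDO{p}$, which have the same limit operators up to conjugation by translations and dilations, and which satisfy
\[\sigma_{\mathrm{ess}}(A;L^p)=\{|\lambda|\leq 2^{d/2}\},\qquad \sigma_{\mathrm{ess}}(A';L^p)=\{|\lambda|\leq 2^{d/p}\}\]
for every $p\in(2,\infty)$.
\end{mainthm}

The reason is that $L^p$ contains copies of both $\ell^p$ and $\ell^2$, a dichotomy that goes back to Kadec and Pe{\l}czy\'nski \cite{KP}. If a pattern in the wavelet matrix of $A$ is repeated along a Carleson family, its copies form an $\ell^p$-direct sum. If it is repeated more often, many copies lie on top of each other at different scales. They then add up like independent random variables, and the size of the sum is governed by their $L^2$-norms. The same mechanism underlies the inequalities of Rosenthal and Burkholder \cite{Ro,Bu}, on which our main estimate, Proposition \ref{prop:transfer}, is modelled. That estimate carries inequalities between band operators from $L^2$ to $L^p$, with a universal constant and an error term in a Besov norm.

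Several other ingredients have a known origin. The commutator arguments with slowly varying partitions of unity are standard in the theory of band-dominated operators \cite{RRS,SW}. The idea of localizing lower norms at many scales with summable errors is due to Lindner and Seidel \cite{LS}; we recast it as a weighted inequality, which remains usable on $L^p$. On the way we also show that $A \in \BDO{p}$ is compact exactly if its limit operators vanish. For Calder\'on--Zygmund operators this is close to results of Villarroya \cite{Vi} and of Mitkovski and Stockdale \cite{MS}, and the latter also use the affine group. Finally, freezing a singular integral operator near a point is the basis of the classical local principles, see \cite{GK,Si}. We obtain a criterion of this kind for coefficients that jump along arbitrary porous sets. We stress that we only work on $\R^d$, and that Calder\'on--Zygmund operators with arbitrary $T1,T^*1\in\mathrm{BMO}$ are not covered.

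Section \ref{sec:spaces} introduces the sequence spaces and proves the main estimate. In Section \ref{sec:algebras} we study the algebra $\BDO{p}$ and its limit operators. Section \ref{sec:fredholm} contains the proof of Theorem \ref{thm:A} and three examples, the first of which proves Theorem \ref{thm:B}. The appendix concerns phase space shifts on $L^p(\R)$.

\section{Sequence spaces over dyadic grids}\label{sec:spaces}

Limit operators will live on shifted versions of the standard grid, so we allow these from the start. Let $t_j=0$ for $j\leq0$ and $t_{j+1}-t_j\in2^j\{0,1\}^d$ for $j\geq0$. The corresponding \emph{dyadic grid} $\Dc$ consists of the cubes $t_j+2^j(k+[0,1)^d)$ with $j\in\Z$ and $k\in\Z^d$, and $j$ is called the generation of the cube. The standard grid has $t_j=0$ for all $j$. Every grid contains $Q_0:=[0,1)^d$, and the grids are parametrized by the compact space $(\{0,1\}^d)^{\N}$. If $Q\in\Dc$, then $\gamma_Q^{-1}\Dc$ is again a grid.

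Two cubes are \emph{neighbours} if one is the parent of the other, or if they have the same generation and their closures meet. This defines a connected graph of bounded degree. We denote its path metric by $\rho$ and its closed balls by $B(Q,R)$. If $\rho(P,Q)\leq m$, then $\ell(P)\leq2^m\ell(Q)$ and $P\subseteq C_mQ$, where $cQ$ denotes the concentric dilate. Since the degree is bounded, $\Dc$ can be split, for each $R$, into finitely many sets whose points have mutual distance greater than $R$.

Let $N:=2^d-1$. For $1<p,r<\infty$ let $f_{p,r}=f_{p,r}(\Dc)$ be the space of all $u\colon\Dc\to\C^N$ with
\[\|u\|_{p,r}:=\Big\|\Big(\sum_{Q}|u_Q|^r\1_Q\Big)^{1/r}\Big\|_{L^p}<\infty.\]
Scalar sequences are identified with sequences in the first coordinate. We abbreviate
\[b_p:=f_{p,p},\qquad \|u\|_p:=\|u\|_{p,p}=\Big(\sum_Q|u_Q|^p|Q|\Big)^{1/p}.\]
This weighted $\ell^p$-space is the sequence space of the Besov space $\dot B^0_{p,p}$. Note that $f_{2,2}=b_2$, and that $\|u\|_p\leq\|u\|_{p,2}$ for $p\geq2$. Finitely supported sequences are dense in all of these spaces. Adjoints refer to the pairing $\sum_Qu_Q\cdot\overline{v_Q}\,|Q|$.

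Fix real, compactly supported $C^1$-wavelets $\psi^1,\dots,\psi^N$ coming from a multiresolution analysis with a compactly supported scaling function, and let $\psi^i_Q:=\psi^i\circ\gamma_Q^{-1}$. Then
\begin{equation}\label{eq:wavelets}
f_{p,2}(\Dc)\to L^p(\R^d),\qquad u\mapsto\sum_{Q,i}u_Q^i\psi_Q^i
\end{equation}
is an isomorphism, which is unitary for $p=2$. For the standard grid this is \cite[Chapter 6]{Me}. It holds with the same constants for every grid. Indeed, the generations $j\leq J$ are a translate of the standard ones. The projection onto the corresponding wavelets differs from the identity by an integral operator with kernel bounded by $C2^{-Jd}\1_{|x-y|\leq C2^J}$, and so it tends strongly to the identity as $J\to\infty$. We identify the two spaces in \eqref{eq:wavelets}.

\begin{definition}
A \emph{band operator} of width at most $m$ is given by $(Bu)_P=\sum_QB_{PQ}u_Q$, where the $N\times N$ matrices $B_{PQ}$ are uniformly bounded and vanish for $\rho(P,Q)>m$.
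\end{definition}

The band operators form an algebra that is closed under adjoints. They satisfy the pointwise bound $|Bu|\leq\sup_{P,Q}|B_{PQ}|\cdot S_mu$, where
\[(S_mu)_P:=\sum_{\rho(P,Q)\leq m}|u_Q|.\]
In what follows, $M$ is the Hardy--Littlewood maximal operator over all cubes, and $\langle g\rangle_Q$ is the mean of $g$ over $Q$.

\begin{lemma}\label{lem:bounded}
We have $\|S_mu\|_{p,r}\leq C_m\|u\|_{p,r}$. In particular, band operators are bounded on every $f_{p,r}$.
\end{lemma}

\begin{proof}
If $\rho(P,Q)\leq m$, then $\1_P\leq C_mM\1_Q$. Hence $\sum_P(S_mu)_P^r\1_P\leq C_m\sum_Q\big(M(|u_Q|\1_Q)\big)^r$, and $M$ is bounded on $L^p(\ell^r)$ by the Fefferman--Stein inequality \cite{FS}.
\end{proof}

We need a partition of unity of a particular shape. Let $\chi(x):=\prod_{i=1}^d\max(1-|x_i|,0)$, and let $c_Q$ be the centre of $Q$. For an integer $R\geq1$ and $I,Q\in\Dc$ define
\[\theta_I(Q):=\begin{cases}\frac1R\,\chi\Big(\frac{c_Q-c_I}{\ell(I)}\Big)&\text{if } 2\leq\ell(I)/\ell(Q)\leq2^R,\\0&\text{otherwise.}\end{cases}\]
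Scalar functions on $\Dc$ are also regarded as multiplication operators.

\begin{lemma}\label{lem:theta}
These functions have the following properties.
\begin{itemize}
\item[(i)] $\sum_I\theta_I(Q)=1$, and $\theta_I(Q)\geq2^{-d}/R$ if $I$ is one of the first $R$ ancestors of $Q$.
\item[(ii)] If $\theta_I(Q)\neq0$, then $Q\subseteq3I$ and $\rho(Q,I)\leq R+1$.
\item[(iii)] $\sum_I|\theta_I(P)-\theta_I(Q)|\leq C_d\,\rho(P,Q)/R$.
\item[(iv)] If $B$ is a band operator of width at most $m$ and $1\leq t<\infty$, then pointwise on $\Dc$
\[\Big(\sum_I\big|[B,\theta_I^{1/t}]u\big|^t\Big)^{1/t}\leq C_BR^{-1/t}S_mu.\]
\end{itemize}
\end{lemma}

\begin{proof}
The integer translates of $\chi$ sum to $1$, and $\chi\geq2^{-d}$ on $[-\frac12,\frac12]^d$. This gives (i). If $\theta_I(Q)\neq0$, then the ancestor of $Q$ in the generation of $I$ is $I$ or a neighbour of $I$, which gives (ii).

For (iii) we may assume that $P$ and $Q$ are neighbours. There are at most two generations of cubes $I$ that occur for only one of $P$ and $Q$, and each contributes $1/R$. In a generation that occurs for both, at most $2^{d+1}$ terms are non-zero, and each is at most $C\ell(Q)/(R\ell(I))$. These bounds form a geometric series.

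Finally, $([B,\theta_I^{1/t}]u)_P=\sum_QB_{PQ}(\theta_I(Q)^{1/t}-\theta_I(P)^{1/t})u_Q$. Thus (iv) follows from Minkowski's inequality, (iii) and $|a^{1/t}-b^{1/t}|^t\leq|a-b|$.
\end{proof}

For the rest of this section let $p>2$, and let $s\in(1,\infty)$ be the exponent conjugate to $p/2$. By duality,
\begin{equation}\label{eq:dual}
\|u\|_{p,2}^2=\sup\Big\{\sum_Q|u_Q|^2\langle g\rangle_Q|Q| : g\geq0,\ \|g\|_{L^s}=1\Big\}.
\end{equation}
The next lemma is a well-known form of the Carleson embedding theorem.

\begin{lemma}\label{lem:carleson}
A set $E\subseteq\Dc$ is a Carleson family if and only if $\|u\|_{p,2}\leq C\|u\|_p$ for all $u$ with finite support in $E$. Finite unions of Carleson families and bounded neighbourhoods of Carleson families are Carleson families.
\end{lemma}

\begin{proof}
Assume \eqref{eq:carleson}. Applying it to the maximal cubes $I$ with $\langle g\rangle_I>\lambda$, we see that the cubes $Q\in E$ with $\langle g\rangle_Q>\lambda$ satisfy $\sum|Q|\leq\Lambda|\{Mg>\lambda\}|$. Hence $\sum_{Q\in E}\langle g\rangle_Q^s|Q|\leq\Lambda\|Mg\|_{L^s}^s$, and the inequality follows from \eqref{eq:dual} and H\"older's inequality.

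Conversely, let $u$ be the indicator function of a finite set of cubes $Q\in E$ contained in $I$, and let $\sigma$ be the sum of their volumes. Then
\[\sigma\leq\|u\|_{p,2}^2|I|^{1/s}\leq C^2\sigma^{2/p}|I|^{1/s},\]
so $\sigma\leq C^{2s}|I|$. The statement about unions is clear. For the $m$-neighbourhood $E'$ of $E$ use $\1_{E'}|u|\leq S_m(\1_ES_mu)$ and Lemma \ref{lem:bounded}.
\end{proof}

We now replace the averages in \eqref{eq:dual} by a slowly varying weight. It is essential that the constants in front of the main terms do not depend on $R$.

\begin{lemma}\label{lem:weight}
Let $0\leq g\in L^s(\R^d)$ and let $R\geq1$ be an integer. There are $w,e\colon\Dc\to[0,\infty)$ such that
\begin{itemize}
\item[(i)] $w_Q\leq3^d\inf_QMg$,
\item[(ii)] $|w_P-w_Q|\leq C_mR^{-1}\inf_QMg$ whenever $\rho(P,Q)\leq m$,
\item[(iii)] $\langle g\rangle_Q\leq2^{d+1}w_Q+e_Q$ and $\sum_Qe_Q^s|Q|\leq2R\|Mg\|_{L^s}^s$.
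\end{itemize}
\end{lemma}

\begin{proof}
Put $G_I:=\sup\{\langle g\rangle_J:J\in\Dc,\ J\supseteq I\}$ and $w_Q:=\sum_I\theta_I(Q)G_I$. If $Q\subseteq cI$ with $c\geq1$, then $Q\subseteq cJ$ for all $J\supseteq I$, and so $G_I\leq c^d\inf_QMg$. With Lemma \ref{lem:theta}(i) and (ii) this proves (i). If $\rho(P,Q)\leq m$ and $\theta_I(P)+\theta_I(Q)\neq0$, then $Q\subseteq C_mI$, and (ii) follows from Lemma \ref{lem:theta}(iii).

Let $Q^{(R)}$ be the $R$-th ancestor of $Q$. Since $G$ does not increase when we pass to an ancestor, Lemma \ref{lem:theta}(i) gives $w_Q\geq2^{-d}G_{Q^{(R)}}$. Set $e_Q:=G_Q$ if $G_Q>2G_{Q^{(R)}}$, and $e_Q:=0$ otherwise. Then $\langle g\rangle_Q\leq G_Q\leq2^{d+1}w_Q+e_Q$.

Fix $x\in\R^d$, and consider the cubes $Q\ni x$ with $e_Q\neq0$ whose generation lies in a given residue class modulo $R$. If $Q\subsetneq Q'$ are two of them, then $Q^{(R)}\subseteq Q'$ and hence $e_Q>2e_{Q'}$. All of these values are at most $Mg(x)$, so the sum of their $s$-th powers is at most $2Mg(x)^s$. Summing over the $R$ classes and integrating over $x$ completes the proof.
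\end{proof}

\begin{proposition}\label{prop:transfer}
For every $p\in(2,\infty)$ there is a constant $K=K(d,p)$ with the following property. Let $B$ and $B'$ be band operators and let $\delta>0$. If
\[\|Bu\|_2\leq\|B'u\|_2+\delta\|u\|_2\qquad\text{for all } u\in b_2,\]
then there is a constant $C$, which may depend on $B$, $B'$ and $\delta$, such that
\[\|Bu\|_{p,2}\leq K\|B'u\|_{p,2}+K\delta\|u\|_{p,2}+C\|u\|_p\qquad\text{for all } u\in f_{p,2}.\]
\end{proposition}

\begin{proof}
We may assume that $u$ is finitely supported. Let $g\geq0$ with $\|g\|_{L^s}=1$, take $w$ and $e$ from Lemma \ref{lem:weight}, and put $\omega:=w^{1/2}$. By H\"older's inequality and the maximal theorem,
\begin{equation}\label{eq:max}
\sum_Q|v_Q|^2|Q|\inf_QMg\leq\|v\|_{p,2}^2\|Mg\|_{L^s}\leq C_{d,p}\|v\|_{p,2}^2
\end{equation}
for every sequence $v$. In particular, $\|\omega v\|_2\leq K_0\|v\|_{p,2}$ with $K_0=K_0(d,p)$.

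Let $B$ and $B'$ have width at most $m$. By Lemma \ref{lem:weight}(ii),
\[\big|([B,\omega]u)_Q\big|\leq C_BR^{-1/2}\Big(\inf_QMg\Big)^{1/2}(S_mu)_Q,\]
and likewise for $B'$. By \eqref{eq:max} and Lemma \ref{lem:bounded} we can therefore fix $R$, independently of $u$ and $g$, so that
\[\|[B,\omega]u\|_2+\|[B',\omega]u\|_2\leq K_0\delta\|u\|_{p,2}.\]
Applying the hypothesis to $\omega u$, we get
\[\|\omega Bu\|_2\leq\|\omega B'u\|_2+\delta\|\omega u\|_2+K_0\delta\|u\|_{p,2}\leq K_0\|B'u\|_{p,2}+2K_0\delta\|u\|_{p,2}.\]
On the other hand, Lemma \ref{lem:weight}(iii) and H\"older's inequality give
\[\Big(\sum_Q|(Bu)_Q|^2\langle g\rangle_Q|Q|\Big)^{1/2}\leq2^{(d+1)/2}\|\omega Bu\|_2+C_R\|Bu\|_p.\]
As $B$ is bounded on $b_p$, taking the supremum over $g$ proves the claim with $K=2^{(d+3)/2}K_0$.
\end{proof}

\section{Operator algebras and limit operators}\label{sec:algebras}

From now on $\Dc$ is the standard grid and $1<p<\infty$. We write $\|A\|_{p,r}$ for the operator norm on $f_{p,r}$.

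\begin{definition}
The closure of the band operators in $\Lc(f_{p,2})=\Lc(L^p(\R^d))$ is denoted by $\BDO{p}$.
\end{definition}

This is a unital Banach algebra, and taking adjoints maps it onto $\BDO{p'}$, where $\frac1p+\frac1{p'}=1$. The wavelets form a basis of $L^p$ and of $L^{p'}$, so every compact operator is a limit of finite matrices and belongs to $\BDO{p}$. The following known facts show that the definition agrees with the one in the introduction and does not depend on the wavelets.

\begin{proposition}\label{prop:CZ}
$\BDO{p}$ is the closure of the set of Calder\'on--Zygmund operators $T$ with $T1=T^*1=0$.
\end{proposition}

\begin{proof}
Let $\ell_-$ and $\ell_+$ be the smaller and the larger of $\ell(P)$ and $\ell(Q)$, and put
\[\omega_\epsilon(P,Q):=\frac{\ell_-^d}{|P|}\Big(\frac{\ell_-}{\ell_+}\Big)^{\epsilon}\Big(1+\frac{|c_P-c_Q|}{\ell_+}\Big)^{-d-\epsilon}.\]
By \cite[Chapter 8]{MC}, the operators in question are exactly those whose matrices satisfy $|T_{PQ}|\leq C\omega_\epsilon(P,Q)$ for some $\epsilon>0$. These include the band operators. By \cite[Theorem 3.3]{FJ}, each matrix $\omega_\epsilon$ is bounded on $f_{p,2}$. Since $\omega_\epsilon/\omega_{\epsilon/2}\to0$ as $\rho(P,Q)\to\infty$, the band truncations of $T$ converge to $T$ in norm.
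\end{proof}

Let $z\in\partial\Dc$. We say that a statement holds for \emph{$z$-almost all} $Q$ if the set of such $Q$ belongs to the ultrafilter $z$. Let $\Dc_z:=\lim_{Q\to z}\gamma_Q^{-1}\Dc$, the limit being taken in the compact space of grids. For each $J$, the grids $\Dc_z$ and $\gamma_Q^{-1}\Dc$ agree in all generations $j\leq J$ for $z$-almost all $Q$. Hence, for each $R$ and $z$-almost all $Q$, the map $\gamma_Q$ takes the ball $B(Q_0,R)\subseteq\Dc_z$ isometrically onto $B(Q,R)\subseteq\Dc$. If $v$ is supported in the first ball, we write $\tau_Qv$ for the corresponding sequence supported in the second. Clearly,
\[\|\tau_Qv\|_{p,r}=|Q|^{1/p}\|v\|_{p,r}.\]
For a band operator $A$ we define a band operator $A_z$ on $\Dc_z$ by
\begin{equation}\label{eq:entries}
(A_z)_{PP'}:=\lim_{Q\to z}A_{\gamma_QP,\gamma_QP'}.
\end{equation}
If $v$ is finitely supported, then only finitely many entries are involved in $A\tau_Qv$, and $|Q|^{-1/p}\|A\tau_Qv-\tau_QA_zv\|_{p,r}\to0$ as $Q\to z$. Therefore
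\begin{equation}\label{eq:limit}
\|A_zv\|_{p,r}=\lim_{Q\to z}|Q|^{-1/p}\|A\tau_Qv\|_{p,r},\qquad \|A_z\|_{p,r}\leq\|A\|_{p,r}.
\end{equation}
It follows that $A\mapsto A_z$ extends to the closure of the band operators in $\Lc(f_{p,r})$, and that \eqref{eq:entries} and \eqref{eq:limit} remain valid there.

Now let $r=2$. If $f$ has the wavelet coefficients $v$ with respect to $\Dc_z$, then $f\circ\gamma_Q^{-1}$ has the coefficients $\tau_Qv$. So $\alpha_Q(A)\to A_z$ strongly on $L^p(\R^d)$, first for band operators and then for all $A\in\BDO{p}$. In particular, $A\mapsto A_z$ is a unital homomorphism and $(A^*)_z=(A_z)^*$.

\begin{proposition}\label{prop:algebra}
Let $A\in\BDO{p}$.
\begin{itemize}
\item[(a)] $A$ is compact if and only if $A_z=0$ for all $z\in\partial\Dc$.
\item[(b)] If $T\in\Lc(L^p(\R^d))$ is an inverse of $A$ modulo compact operators, then $T\in\BDO{p}$.
\end{itemize}
\end{proposition}

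\begin{proof}
Let $Y$ be the space of families $(v_I)_{I\in\Dc}$ with the norm $\|(\sum_I|v_I|^2)^{1/2}\|_{p,2}$. By the Khintchine--Kahane inequality this norm is comparable to $(\mathbb E\|\sum_I\epsilon_Iv_I\|_{p,2}^p)^{1/p}$, where the $\epsilon_I$ are independent random signs. Thus every $X\in\Lc(f_{p,2})$ induces an operator $\widehat X(v_I)_I:=(Xv_I)_I$ on $Y$ with $\|\widehat X\|\leq C_p\|X\|_{p,2}$. Put
\[J_Ru:=(\theta_I^{1/2}u)_I,\qquad J_R'(v_I)_I:=\sum_I\theta_I^{1/2}v_I,\qquad D_R(X):=\widehat XJ_R-J_RX.\]
The maps $J_R\colon f_{p,2}\to Y$ and $J_R'\colon Y\to f_{p,2}$ are contractions, and $J_R'J_R=\Id$. The operator
\[\Phi_R(X):=J_R'\widehat XJ_R=X+J_R'D_R(X)\]
has the entries $k_R(P,Q)X_{PQ}$, where $k_R(P,Q)=\sum_I(\theta_I(P)\theta_I(Q))^{1/2}$ lies in $[0,1]$ and vanishes for $\rho(P,Q)>2R+2$. Since $|X_{PQ}|\leq(|Q|/|P|)^{1/p}\|X\|_{p,2}$, it is a band operator. We claim that
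\begin{equation}\label{eq:commutator}
X\in\BDO{p}\iff\lim_{R\to\infty}\|D_R(X)\|=0.
\end{equation}
If the limit is zero, then $\Phi_R(X)\to X$. Conversely, the limit is zero for band operators by Lemma \ref{lem:theta}(iv), and the maps $D_R$ are uniformly bounded.

(a) Finite matrices have no non-zero limit operators, and so neither do compact operators. If all $A_z$ vanish, then \eqref{eq:entries} shows that $\max_{P\in B(Q,m)}|A_{PQ}|\to0$ as $Q\to\infty$, for each $m$. By Lemma \ref{lem:bounded}, each $\Phi_R(A)$ is then a limit of finite matrices. Hence $A=\lim_R\Phi_R(A)$ is compact.

(b) Write $AT=\Id+K_1$ and $TA=\Id+K_2$. From $D_R(\Id)=0$ and the product rule $D_R(XX')=\widehat XD_R(X')+D_R(X)X'$ we obtain
\[D_R(T)=\widehat TD_R(K_1)-\widehat TD_R(A)T-D_R(K_2T)+D_R(K_2)T.\]
Since $A$, $K_1$, $K_2$ and $K_2T$ belong to $\BDO{p}$, the claim follows from \eqref{eq:commutator}.
\end{proof}

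The second Banach space enters through the next result.

\begin{proposition}\label{prop:thick}
Let $A\in\BDO{p}$ and $z\in\thick\Dc$. Then $A_z$ maps $L^2\cap L^p$ into itself and extends to a bounded operator on $L^2(\R^d)$. Its norm there is at most $C\|A\|_{\Lc(L^p)}$, with $C$ independent of $A$ and $z$.
\end{proposition}

\begin{proof}
It suffices to prove the bound for band operators. Indeed, if band operators $A_n$ converge to $A$, then the operators $(A_n)_z$ converge on both $L^p$ and $L^2$, and the two limits agree on the intersection. The case $p=2$ is contained in \eqref{eq:limit}, and by taking adjoints we may assume $p>2$.

So let $A$ have width at most $m$, and let $K$ be as in Proposition \ref{prop:transfer}. Suppose that there are $\lambda>K\|A\|_{p,2}$ and a sequence $v$, supported in some ball $B(Q_0,R)\subseteq\Dc_z$, such that $\|A_zv\|_2>\lambda\|v\|_2$. By \eqref{eq:limit} there is a set $E\in z$ such that, for all $Q\in E$, the sequence $\tau_Qv$ is defined and supported in $B(Q,R)$ and
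\[\lambda\|\tau_Qv\|_2\leq\|A\tau_Qv\|_2.\]
Splitting $E$ into finitely many pieces, one of which belongs to $z$, we may assume that its points have mutual distance greater than $2(R+m)$. Define a band operator by
\[Tu:=\sum_{Q\in E}u_Q^1\,\tau_Qv.\]
The summands have disjoint supports, and so do their images under $A$. Therefore $\|\lambda Tu\|_2\leq\|ATu\|_2$ for all $u\in b_2$. For every $\delta>0$, Proposition \ref{prop:transfer} now gives
\[\big(\lambda-K\|A\|_{p,2}\big)\|Tu\|_{p,2}\leq K\delta\|u\|_{p,2}+C_\delta\|u\|_p.\]
If $u$ is scalar and finitely supported in $E$, then $|u|\leq C_vS_R(Tu)$, and so $\|u\|_{p,2}\leq C'\|Tu\|_{p,2}$ with $C'$ independent of $\delta$. Choosing $\delta$ small, we get $\|u\|_{p,2}\leq C\|u\|_p$ for all such $u$. By Lemma \ref{lem:carleson}, $E$ is a Carleson family. This is impossible, because $E\in z$ and $z$ is thick.
\end{proof}

\section{The Fredholm property}\label{sec:fredholm}

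Each of the two conditions in Theorem \ref{thm:A} will give one a priori estimate. Both estimates come from the same localization argument. Let $1<r\leq p<\infty$, and let $A$ be a limit of band operators in $\Lc(f_{p,r})$. For $L\geq0$ define the local lower norm
\[\nu_L(Q):=\min\big\{\|Av\|_{p,r} : \supp v\subseteq B(Q,L),\ \|v\|_p=1\big\}.\]

\begin{lemma}\label{lem:local}
In this situation the following holds.
\begin{itemize}
\item[(a)] For each $\epsilon>0$ there is an $L$ such that $\|\nu_Lu\|_p\leq\|Au\|_{p,r}+\epsilon\|u\|_{p,r}$ for all $u\in f_{p,r}$.
\item[(b)] If $\|A_zv\|_{p,r}\geq c\|v\|_p$ for all finitely supported $v$, then $\lim_{Q\to z}\nu_L(Q)\geq c$ for every $L$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $p\geq r$, Minkowski's inequality gives
\[\Big(\sum_I\|v_I\|_{p,r}^p\Big)^{1/p}\leq\Big\|\Big(\sum_I|v_I|^p\Big)^{1/p}\Big\|_{p,r}\]
for every family $(v_I)$. Let $\varphi_I:=\theta_I^{1/p}$. Then $\sum_I\|\varphi_Iv\|_{p,r}^p\leq\|v\|_{p,r}^p$ for all $v$. If $B$ is a band operator, writing $A=B+(A-B)$ and using Lemma \ref{lem:theta}(iv), we also get
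\[\Big(\sum_I\|[A,\varphi_I]u\|_{p,r}^p\Big)^{1/p}\leq\big(C_BR^{-1/p}+2\|A-B\|_{p,r}\big)\|u\|_{p,r}.\]
Choose $B$ and then $R$ so that the bracket is at most $\epsilon$, and let $L:=2R+2$. If $\varphi_I(Q)\neq0$, then $\varphi_Iu$ is supported in $B(Q,L)$, and thus $\nu_L(Q)\|\varphi_Iu\|_p\leq\|A\varphi_Iu\|_{p,r}$. Consequently,
\[\|\nu_Lu\|_p=\Big(\sum_I\|\nu_L\varphi_Iu\|_p^p\Big)^{1/p}\leq\Big(\sum_I\|A\varphi_Iu\|_{p,r}^p\Big)^{1/p}\leq\|Au\|_{p,r}+\epsilon\|u\|_{p,r}.\]

(b) The sequences $v$ supported in $B(Q_0,L)$ with $\|v\|_p=1$ form a compact set. On this set the functions $v\mapsto|Q|^{-1/p}\|A\tau_Qv\|_{p,r}$ are uniformly Lipschitz, so the convergence in \eqref{eq:limit} is uniform.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $X_1,X_2,\dots\subseteq\Dc$ and $k_0\in\N$. Assume that each $z\in\partial\Dc$ contains $X_k$ for all sufficiently large $k$. Then $\Dc\setminus(X_{k_0}\cup\dots\cup X_{k_1})$ is finite for some $k_1$. If the assumption only holds for thick $z$, then this set is a Carleson family for some $k_1$.
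\end{lemma}

\begin{proof}
Let $\mathcal I$ be the collection of finite sets or of Carleson families, respectively. It is closed under subsets and finite unions, and it contains all finite sets. If the conclusion fails, then the sets $\Dc\setminus X_k$ with $k\geq k_0$ and the sets $\Dc\setminus E$ with $E\in\mathcal I$ have the finite intersection property. Any ultrafilter containing them violates the assumption.
\end{proof}

\begin{proposition}\label{prop:first}
Let $1<r\leq p<\infty$, and let $A$ be a limit of band operators in $\Lc(f_{p,r})$. Assume that for each $z\in\partial\Dc$ there is a $c_z>0$ such that $\|A_zv\|_{p,r}\geq c_z\|v\|_p$ for all finitely supported $v$. Then for each $\epsilon>0$ there are a constant $C$ and a finite set $F\subseteq\Dc$ such that
\[\|u\|_p\leq C\|Au\|_{p,r}+\epsilon\|u\|_{p,r}+\|\1_Fu\|_p\qquad\text{for all } u\in f_{p,r}.\]
\end{proposition}

\begin{proof}
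Take $L_k$ from Lemma \ref{lem:local}(a) with the error $4^{-k}$, and let $X_k:=\{Q:\nu_{L_k}(Q)>2^{-k}\}$. Then
\[\|\1_{X_k}u\|_p\leq2^k\|Au\|_{p,r}+2^{-k}\|u\|_{p,r}.\]
By Lemma \ref{lem:local}(b), $X_k\in z$ as soon as $2^{-k}<c_z$. Choose $k_0$ with $2^{1-k_0}\leq\epsilon$, apply Lemma \ref{lem:cover}, and sum over $k_0\leq k\leq k_1$.
\end{proof}

\begin{proposition}\label{prop:second}
Let $p\geq2$ and $A\in\BDO{p}$. If $A_z$ is bounded below on $L^2(\R^d)$ for each $z\in\thick\Dc$, then there is a constant $C$ such that
\begin{equation}\label{eq:second}
\|u\|_{p,2}\leq C\|Au\|_{p,2}+C\|u\|_p\qquad\text{for all } u\in f_{p,2}.
\end{equation}
\end{proposition}

\begin{proof}
This is trivial for $p=2$, so let $p>2$. Choose band operators $A_k$ with $\|A-A_k\|_{p,2}\leq4^{-k}$. Apply Lemma \ref{lem:local}(a) to $A_k$ on the space $b_2$ with the error $4^{-k}$, and let $X_k$ be the set on which the resulting local lower norm exceeds $2^{-k}$. Then
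\[\|\1_{X_k}u\|_2\leq2^k\|A_ku\|_2+2^{-k}\|u\|_2.\]
By Proposition \ref{prop:transfer} and the choice of $A_k$,
\begin{equation}\label{eq:Xk}
\|\1_{X_k}u\|_{p,2}\leq2^kK\|Au\|_{p,2}+2^{1-k}K\|u\|_{p,2}+C_k\|u\|_p.
\end{equation}
If $z$ is thick, then $(A_k)_z\to A_z$ in $\Lc(L^2)$ by Proposition \ref{prop:thick}. For large $k$ these operators therefore have a common positive lower bound, and $X_k\in z$ by Lemma \ref{lem:local}(b).

Choose $k_0$ with $2^{2-k_0}K\leq\frac12$. By Lemma \ref{lem:cover} there is a $k_1$ such that $E:=\Dc\setminus(X_{k_0}\cup\dots\cup X_{k_1})$ is a Carleson family, and then $\|\1_Eu\|_{p,2}\leq C\|u\|_p$ by Lemma \ref{lem:carleson}. Add this to the inequalities \eqref{eq:Xk} for $k_0\leq k\leq k_1$. The coefficients of $\|u\|_{p,2}$ on the right sum to at most $\frac12$, so this term can be absorbed.
\end{proof}

These estimates will show that the kernel is finite-dimensional and the range is closed. To control the cokernel, we solve the equation in $b_p$ and then prove that the solution lies in $f_{p,2}$. The passage to $b_p$ uses the analytic continuation argument of Combes and Thomas \cite{CT}. Let $\Pi_j$ be the projection onto the $j$-th generation.

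\begin{lemma}\label{lem:CT}
If a band operator $B$ on any dyadic grid is invertible on $f_{p,2}$, then it is invertible on $b_p$.
\end{lemma}

\begin{proof}
For $\zeta\in\C\setminus\{0\}$ put $B(\zeta):=\sum_{i,j}\zeta^{i-j}\Pi_iB\Pi_j$. This is a Laurent polynomial whose coefficients are band operators. For $|\zeta|=1$ it is the conjugate of $B$ by the isometry $\sum_j\zeta^j\Pi_j$. Hence $B(\zeta)^{-1}$ exists in $\Lc(f_{p,2})$ and is analytic near some annulus $e^{-\delta}\leq|\zeta|\leq e^\delta$. The identity
\[\Pi_iB(\zeta)^{-1}\Pi_j=\zeta^{i-j}\Pi_iB^{-1}\Pi_j\]
holds on the unit circle and therefore on the annulus. This gives $\|\Pi_iB^{-1}\Pi_j\|_{p,2}\leq Ce^{-\delta|i-j|}$. On a single generation the norms of $f_{p,2}$ and $b_p$ coincide, and $b_p$ is the $\ell^p$-sum of the generations. By Young's inequality, $\|B^{-1}u\|_p\leq C\|u\|_p$ for finitely supported $u$. The continuous extension of $B^{-1}$ is the required inverse.
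\end{proof}

\begin{proposition}\label{prop:band}
Let $p\geq2$, and let $B$ be a band operator that satisfies \eqref{eq:second} in place of $A$. If every $B_z$ is invertible on $L^p(\R^d)$, then $B$ is Fredholm on $b_p$ and on $f_{p,2}$, with the same index.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:CT}, each $B_z$ is invertible on $b_p$, and so $(B^*)_z$ is invertible on $b_{p'}$. Apply Proposition \ref{prop:first} with $\epsilon=\frac12$ to $B$ on $b_p$ and to $B^*$ on $b_{p'}$. Both operators have closed range and finite-dimensional kernel, so $B$ is Fredholm on $b_p$. (This step can also be deduced from \cite{SW}.)

We claim that
\begin{equation}\label{eq:regularity}
u\in b_p\ \text{ and }\ Bu\in f_{p,2}\quad\Longrightarrow\quad u\in f_{p,2}.
\end{equation}
A sequence $v$ supported in $k$ generations satisfies $\|v\|_{p,2}\leq\sqrt k\,\|v\|_p$. Let $B$ have width at most $m$, and let $P_n:=\sum_{|j|\leq n}\Pi_j$. Then $P_nu\in f_{p,2}$, and $[B,P_n]u$ is supported in at most $4m$ generations. Hence $\|[B,P_n]u\|_{p,2}\leq C\|u\|_p$ with $C$ independent of $n$. Applying \eqref{eq:second} to $P_nu$ gives
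\[\|P_nu\|_{p,2}\leq C\|Bu\|_{p,2}+C\|u\|_p,\]
and \eqref{eq:regularity} follows by monotone convergence.

By \eqref{eq:regularity}, $B$ has the same kernel on both spaces, and $B(f_{p,2})=f_{p,2}\cap B(b_p)$. The latter is the kernel of the continuous map $f_{p,2}\to b_p/B(b_p)$. This map is onto, because its range is dense and its target is finite-dimensional.
\end{proof}

We can now prove Theorem \ref{thm:A} in a slightly more detailed form.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and $A\in\BDO{p}$. The following are equivalent.
\begin{itemize}
\item[(a)] $A$ is Fredholm on $L^p(\R^d)$.
\item[(b)] $A_z$ is invertible on $L^p$ for all $z\in\partial\Dc$, and on $L^2$ for all $z\in\thick\Dc$.
\item[(c)] $A_z$ is invertible on $L^p$ for all $z\in\partial\Dc$, and on $L^q$ for all $z\in\thick\Dc$ and all $q$ between $2$ and $p$, endpoints included. The norms of all these inverses have a common bound.
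\end{itemize}
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (c). Let $T$ be an inverse of $A$ modulo compact operators. By Proposition \ref{prop:algebra} we have $T\in\BDO{p}$ and $A_zT_z=T_zA_z=\Id$ on $L^p$. For thick $z$, Proposition \ref{prop:thick} and the Riesz--Thorin theorem show that $A_z$ and $T_z$ are uniformly bounded on the spaces $L^q$. The two identities hold on the invariant dense subspace $L^2\cap L^p$, and hence on $L^q$.

(c) $\Rightarrow$ (b) is trivial.

(b) $\Rightarrow$ (a). Passing to the adjoint if necessary, we may assume $p\geq2$. Proposition \ref{prop:second} gives \eqref{eq:second}. Since $\|v\|_p\leq\|v\|_{p,2}$, Proposition \ref{prop:first} applies with $r=2$. We use it with a sufficiently small $\epsilon$ and insert the result into \eqref{eq:second}. This gives a finite set $F$ and a constant $C_0$ with
\[\|u\|_{p,2}\leq C_0\|Au\|_{p,2}+C_0\|\1_Fu\|_p.\]
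So $A$ has closed range and finite-dimensional kernel. If $v$ is finitely supported on $\Dc_z$, then $\tau_Qv$ vanishes on $F$ for $z$-almost all $Q$. By \eqref{eq:limit} we therefore have $\|A_z^{-1}\|_{p,2}\leq C_0$ for all $z\in\partial\Dc$.

Let $B$ be a band operator sufficiently close to $A$. Then every $B_z$ is invertible on $L^p$, and $B$ satisfies \eqref{eq:second} with twice the constant. By Proposition \ref{prop:band}, $B$ is Fredholm. The index of a semi-Fredholm operator, finite or not, is unchanged by small perturbations \cite[Theorem IV.5.17]{Ka}. Hence $A$ has finite index.
\end{proof}

Applying the theorem to $A-\lambda\,\Id$ gives the formula for the essential spectrum in Theorem \ref{thm:A}. In many classical situations the second condition is automatic.

\begin{corollary}\label{cor:multiplier}
Let $A\in\BDO{p}$, and assume that $A_z$ commutes with translations for every thick $z$. Then $A$ is Fredholm if and only if all of its limit operators are invertible on $L^p(\R^d)$.
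\end{corollary}

\begin{proof}
If a Fourier multiplier is invertible on $L^p$, its inverse is again a Fourier multiplier on $L^p$. Both have bounded symbols, so they are inverse to each other on $L^2$ as well.
\end{proof}

We finish with three examples. The first one proves Theorem \ref{thm:B}.

\begin{example}
For $Q\in\Dc$ let $Q^k$ be the subcube of side length $2^{-k}\ell(Q)$ with the corner $x_Q$. We call $Q^0,\dots,Q^n$ the chain of length $n$ with top $Q$. Let $L_{Q,n}$ map $\psi^1_{Q^k}$ to $\psi^1_{Q^{k-1}}$ for $1\leq k\leq n$, and all other wavelets to $0$. We choose non-empty finite sets $E_n\subseteq\Dc$ inductively, so that the points of $E_n$ have distance at least $4n$ from each other and from all chains used before. Then
\begin{equation}\label{eq:chains}
\sum_{n=1}^\infty\sum_{Q\in E_n}L_{Q,n}
\end{equation}
is a band operator of width $1$.

The lengths of the chains and their mutual distances tend to infinity. A limit operator of \eqref{eq:chains} therefore involves at most one chain, which is infinite in at least one direction. Up to conjugation by a translation and a dilation, it is $0$ or one of three operators $L_Z$ with $Z\in\{\Z,\N_0,-\N_0\}$. Here $L_Z$ maps $\psi^1(2^k\,\cdot)$ to $\psi^1(2^{k-1}\,\cdot)$ whenever $k-1,k\in Z$, and it annihilates all other wavelets of the limit grid. All four cases occur, as we see by following the middles of the chains, their tops, their bottoms, or cubes far from all chains.

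A single chain is a Carleson family. For $q\geq2$, Lemma \ref{lem:carleson} thus shows that $L_Z$, acting on $L^q$, is similar to the direct sum of $0$ and $2^{d/q}$ times an unweighted shift on $\ell^q(Z)$. Its spectrum is contained in the closed disc of radius $2^{d/q}$, and it is the whole disc for $Z=\N_0$.

To define $A'$, let each $E_n$ consist of one cube of side length $1$. The union of the chains is then a Carleson family, and so are its bounded neighbourhoods. Hence $A'_z=0$ for all thick $z$. For $p>2$, Theorem \ref{thm:A} shows that $\sigma_{\mathrm{ess}}(A';L^p)$ is the closed disc of radius $2^{d/p}$.

To define $A$, choose $E_n$ so that it violates \eqref{eq:carleson} with $\Lambda=n$. This is possible. The cubes at distance at least $4n$ from the earlier chains form a cofinite set, which is not a Carleson family. It splits into finitely many $4n$-separated sets, one of which is not a Carleson family, and we take a suitable finite subset of that one. Now $\bigcup_nE_n$ is not a Carleson family. Together with the complements of all Carleson families it therefore belongs to some ultrafilter $z$. This $z$ is thick and $A_z=L_{\N_0}$. So $\sigma_{\mathrm{ess}}(A;L^p)$ is the closed disc of radius $2^{d/2}$. The adjoints give corresponding examples for $p<2$.
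\end{example}

\begin{example}
Call a closed set $\Gamma\subseteq\R^d$ \emph{porous} if there are $C,\eta>0$ such that
\[|\{x\in I:\dist(x,\Gamma)\leq t\ell(I)\}|\leq Ct^\eta|I|\]
for all cubes $I$ and all $t>0$. Lipschitz graphs, the middle-thirds Cantor set and the von Koch curve are porous. Let $\mathcal A_p\subseteq\Lc(L^p(\R^d))$ be the Banach algebra generated by
\begin{itemize}
\item the Fourier multipliers whose symbols satisfy $|\partial^\beta a(\xi)|\leq C_\beta|\xi|^{-|\beta|}$ for all $\beta$, and
\item the operators $M_\Omega$ of multiplication by $\1_\Omega$, where $\partial\Omega$ is porous.
\end{itemize}
By uniform approximation, $\mathcal A_p$ also contains the multiplications by functions in $C_0(\R^d)$. We claim that \emph{$\mathcal A_p\subseteq\BDO{p}$, and an operator in $\mathcal A_p$ is Fredholm if and only if all of its limit operators are invertible on $L^p(\R^d)$}.

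The multipliers belong to $\BDO{p}$ by Proposition \ref{prop:CZ}, and their limit operators commute with translations. For $M_\Omega$, consider the sets
\[E_c:=\{Q\in\Dc:cQ\cap\partial\Omega\neq\emptyset\},\qquad c\geq1.\]
The members of $E_c$ that have side length $2^{-k}\ell(I)$ and lie in a fixed dilate of $I$ have total volume at most $C2^{-k\eta}|I|$. In particular, each $E_c$ is a Carleson family.

Fix $c$ with $\supp\psi^i_Q\subseteq cQ$. If $Q\notin E_c$, then $\1_\Omega$ is constant on $cQ$. Hence an off-diagonal entry $(M_\Omega)_{PQ}$ vanishes unless $P,Q\in E_c$ and $cP\cap cQ\neq\emptyset$. Let $M^{(k)}$ be the part of the matrix with $\ell(P)=2^{-k}\ell(Q)$. This is a band operator. For $k>0$ its entries, and the number of non-zero entries in a row, are bounded independently of $k$. The volume estimate therefore shows that its norm on $b_q$ is at most $C2^{-k\eta/q}$, for every $q$. Moreover, $M^{(-k)}=(M^{(k)})^*$. For $p\geq2$ and $k\neq0$, Lemma \ref{lem:carleson} gives
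\[\|M^{(k)}u\|_{p,2}\leq C\|M^{(k)}u\|_p\leq C2^{-|k|\eta/p}\|u\|_{p,2}.\]
So $M_\Omega=\sum_kM^{(k)}\in\BDO{p}$, and the case $p<2$ follows by duality.

If $z$ is thick, then it contains none of the sets $E_c$. Thus $\1_\Omega\circ\gamma_Q$ is constant on any given cube for $z$-almost all $Q$, and $(M_\Omega)_z$ is $0$ or $\Id$. The claim now follows from Corollary \ref{cor:multiplier}.
\end{example}

\begin{example}
Let $g$ and $h$ be Schwartz functions with integral zero, put $g_Q:=g\circ\gamma_Q^{-1}$ and $h_Q:=h\circ\gamma_Q^{-1}$, and consider the mixed wavelet frame operator
\[Af:=\sum_{Q\in\Dc}|Q|^{-1}\langle f,g_Q\rangle h_Q.\]
It is a Calder\'on--Zygmund operator with $A1=A^*1=0$, so it belongs to every $\BDO{p}$. The operator $\alpha_Q(A)$ is given by the same formula with the grid $\gamma_Q^{-1}\Dc$. If $Q$ lies in
\[E_n:=\{Q\in\Dc:x_Q\in2^n\ell(Q)\Z^d\},\]
then this grid agrees with $\Dc$ in the generations $j\leq n$. For test functions $f_1$ and $f_2$ we thus get
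\[|\langle(\alpha_Q(A)-A)f_1,f_2\rangle|\leq C2^{-nd}\|f_1\|_{L^1}\|f_2\|_{L^1}.\]
The sets $E_n$ decrease, and $E_n$ occupies the proportion $2^{-nd}$ of every generation, so it is not a Carleson family. Hence some thick $z$ contains all $E_n$, and for this $z$ we have $A_z=A$. By Theorem \ref{thm:main},
\[\sigma(A;L^q)\subseteq\sigma_{\mathrm{ess}}(A;L^p)=\sigma(A;L^p)\qquad\text{for all $q$ between $2$ and $p$.}\]
In particular, if $A$ is Fredholm on $L^p(\R^d)$ for a single $p\in(1,\infty)$, then it is invertible on $L^2(\R^d)$ and on all Lebesgue spaces in between.
\end{example}

\appendix

\section{Phase space shifts on $L^p(\R)$}\label{app}

Let $U_{(x,\xi)}f(y):=e^{2\pi i\xi y}f(y-x)$. According to \cite{FH1}, an operator $B$ on $M^p(\R)$, $1<p<\infty$, is compact if and only if $\zeta\mapsto U_\zeta BU_\zeta^{-1}$ is norm continuous and tends strongly to $0$ at infinity. We show that this does not carry over to $L^p(\R)$. The reason is classical: there are non-compact Fourier multipliers whose symbols vanish at infinity, see \cite{FG}. We include a short construction.

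\begin{proposition}
Let $1<p<\infty$ and $p\neq2$. There is a non-compact $B\in\Lc(L^p(\R))$ such that $\zeta\mapsto U_\zeta BU_\zeta^{-1}$ is norm continuous and tends strongly to $0$ as $|\zeta|\to\infty$.
\end{proposition}

\begin{proof}
Let $p>2$, $\beta:=\frac12-\frac1p$ and $e_n(y):=e^{2\pi iny}$. Choose Rudin--Shapiro signs $\epsilon_n$, so that the polynomials
\[P_k:=2^{-k/2}\sum_{2^k\leq n<2^{k+1}}\epsilon_ne_n,\qquad k\geq0,\]
are bounded by $\sqrt2$. Define $Te_n:=2^{-k\beta}\epsilon_ne_n$ for $2^k\leq n<2^{k+1}$, and $Te_n:=0$ for $n\leq0$. By the Sobolev embedding $H^\beta(\T)\subseteq L^p(\T)$, the operator $T$ is bounded from $L^2(\T)$ to $L^p(\T)$, and hence on $L^p(\T)$. The sequence $(P_k)$ tends weakly to $0$, whereas
\[\|TP_k\|_{L^p}=2^{-k(1-1/p)}\Big\|\sum_{0\leq n<2^k}e_n\Big\|_{L^p}\geq c>0.\]
So $T$ is not compact. Its symbol is real, so it is also bounded and non-compact on $L^{p'}(\T)$. The rest of the proof applies to both exponents.

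For $\varphi\in C_c^\infty(\R)$ define $V_\varphi\colon L^p(\T)\to L^p(\R)$ and $W_\varphi\colon L^p(\R)\to L^p(\T)$ by
\[V_\varphi f:=\varphi f,\qquad W_\varphi f:=\sum_{k\in\Z}(\overline\varphi f)(\cdot+k).\]
Fix $\varphi$ with $\sum_k|\varphi(\cdot+k)|^2=1$, and let $B:=V_\varphi TW_\varphi$. Since $W_\varphi BV_\varphi=T$, the operator $B$ is not compact. As $T$ commutes with translations,
\[U_\zeta BU_\zeta^{-1}=V_{U_\zeta\varphi}TW_{U_\zeta\varphi},\]
and this depends continuously on $\zeta=(x,\xi)$ in norm. Finally, let $f\in C_c^\infty(\R)$. Then $W_{U_\zeta\varphi}f=0$ for large $|x|$, and its $n$-th Fourier coefficient is $O((1+|n+\xi|)^{-2})$, uniformly in $x$. The symbol of $T$ vanishes at infinity, so $TW_{U_\zeta\varphi}f\to0$ uniformly as $|\zeta|\to\infty$. This proves the strong convergence.
\end{proof}

\end{document}
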